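\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[mathscr]{euscript}
\newcommand{\noi}{\noindent}
\newcommand{\RR}{\mathbb R}
\newcommand{\ofr}{\mathfrak o}
\newcommand{\CC}{\mathscr C}
\newcommand{\GG}{\mathscr G}
\newcommand{\Ap}{\mathscr A}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sect}[1]{\bigskip\noi{\bf #1}\par\nobreak\medskip}
\newcommand{\stat}[2]{\medskip\noi{\bf #1} {\it #2}\par\smallskip}
\newcommand{\prf}{\noi{\it Proof}. }
\newcommand{\fin}{\hfill$\square$\par\medskip}
\begin{document}

\centerline{\bf Buildings of reductive groups}
\centerline{\bf and norms on fibre functors}
\vskip1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip

Let $K$ be a Henselian field with a non-trivial real valuation and let
$G$ be a connected reductive $K$-group. When $G$ has a reductive
integral model, Cornut embedded its enlarged Bruhat--Tits building in
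the set of norms on the fibre functor of the model, and left open the
determination of the image. We prove that this embedding is always a
bijection. For discrete valuations this is a theorem of Ziegler. When
$K$ is complete and discretely valued with perfect residue field, we
obtain such a description for every $G$, including the wildly ramified
groups. The integral model is then replaced by a category of normed
representations.
\vskip1cm

\sect{Introduction}

This paper describes Bruhat--Tits buildings in terms of linear algebra.
Let $K$ be a field with a non-trivial real valuation and let $G$ be a
connected reductive $K$-group. We work under either of the following
hypotheses.
\smallskip

\noi (H1) $K$ is Henselian and $G$ is the generic fibre of a reductive
group scheme $\GG$ over the valuation ring $\ofr_K$.

\noi (H2) $K$ is complete and discretely valued, and $G$ becomes
quasi-split over an unramified extension.
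\smallskip

\noi The condition on $G$ in (H2) is automatic when the residue field
is perfect. So (H2) covers all reductive groups over non-archimedean
local fields.

Let $B(K)$ be the enlarged building of $G$. We consider a tensor
category $\CC$ of representations of $G$ equipped with a norm. Under
(H1) it is the category of representations of $\GG$ on finite free
$\ofr_K$-modules. Under (H2) it is defined in \S5. A {\it norm on
$\CC$} assigns a split norm to the vector space of each object, in a
way which is functorial, exact and compatible with tensor products.

\stat{Theorem.}{Under (H1) or (H2), there is a natural bijection
$y\mapsto\alpha_y$ from $B(K)$ onto the set of norms on $\CC$.}

\noi It has the following properties.
\smallskip

\noi a) It is $G(K)$-equivariant.

\noi b) On the apartment of a maximal split torus, the weight spaces of
the torus are orthogonal for $\alpha_y$, and $\alpha_y$ varies affinely
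on each of them.

\noi c) Any two norms on $\CC$ are split by a common torus.
\smallskip

For the general linear group, the description of the building by norms
goes back to Goldman and Iwahori \cite{GI}. Models based on a single
representation were given for classical groups by Bruhat and Tits
\cite{BT3}, and for $G_2$, $F_4$ and $E_6$ by Gan and Yu \cite{GY}. The
use of all representations at once is due to Wilson \cite{W}, for split
groups over complete discretely valued fields. Under (H1), Cornut
\cite{C1} constructed the map $y\mapsto\alpha_y$, proved that it is
injective, and raised the problem of describing its image
intrinsically. Surjectivity was known for certain fields with value
group $\RR$ \cite{C2}, and Ziegler \cite{Z} proved it for discrete
valuations. Our theorem settles Cornut's problem in general.

These Tannakian descriptions concern unramified groups, and the two
obvious ways of extending them fail. If one replaces $\GG$ by a special
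parahoric model, Cornut's formula need not define an equivariant map on
the building. If one replaces it by the affinoid stabilizer of R\'emy,
Thuillier and Werner \cite{RTW}, a representation of a wildly ramified
group may have no invariant norm. Both failures occur for restrictions
of scalars (see \S8). We keep only those points of the affinoid
stabilizer which are defined over {\it universal} extensions of the
maximal tame extension of $K$, in the sense of Berkovich \cite{Ber} and
Poineau \cite{Po}. Such extensions can have value group $\RR$, and yet
they leave the wild part of the splitting field intact. When $G$ is
simply connected, adjoint or tamely ramified, finite tame extensions
suffice to define $\CC$. This is reminiscent of Edixhoven's study of
N\'eron models along the tame tower \cite{E}.

As in \cite{C1}, \cite{RTW} and \cite{Z}, we pass to a large valued
field. The main tasks are to choose this field universal and then to
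come back to $K$. For the second we use a d\'evissage of a maximal
unipotent subgroup, which needs no smoothness property of stabilizers.
Ziegler also recovers the parahoric group schemes from the norms; we do
not address this.
\medskip

After fixing notation in \S1, we study universal extensions in \S2 and
the buildings over them in \S3. The descent result is in \S4. The
category $\CC$ is introduced in \S5 and the map $y\mapsto\alpha_y$ in
\S6. Its surjectivity is proved in \S7. Section 8 contains the simpler
definition of $\CC$ mentioned above, and the two examples.

\sect{1. Notation}

All valuations are real, non-trivial and written $v$. An extension of a
valued field carries a valuation extending the given one. Under (H1),
let $K'/K$ be a finite unramified Galois extension splitting $\GG$.
Under (H2), let $K'$ be the maximal tamely ramified extension of $K$.
In both cases $\Gamma={\rm Gal}(K'/K)$, and $F$ is the completion of
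$K'$. The group $\Gamma$ acts on $F$.

A {\it seminorm} on a vector space $V$ over a valued field is a map
$\alpha:V\to\RR\cup\{\infty\}$ such that
$$
\alpha(w+w')\geqslant\min(\alpha(w),\alpha(w')),\qquad
\alpha(cw)=v(c)+\alpha(w).
$$
It is a {\it norm} if it is finite away from $0$. A linear map
$f:(V,\alpha)\to(W,\beta)$ is {\it contracting} if
$\beta\circ f\geqslant\alpha$. We put $(g\alpha)(w)=\alpha(g^{-1}w)$ for
$g\in{\rm GL}(V)$, and
$\|\alpha-\alpha'\|=\sup_{w\ne0}|\alpha(w)-\alpha'(w)|$. Tensor products
and duals are defined by
$$
(\alpha\otimes\beta)(z)=\sup_{z=\sum w_i\otimes w_i'}\ \min_i\,
(\alpha(w_i)+\beta(w_i')),\qquad
\alpha^*(\varphi)=\inf_{w\ne0}\,(v(\varphi(w))-\alpha(w)).
$$
For an extension $L$ we write $\alpha_L=\alpha\otimes v$ on
$V_L=V\otimes L$. The graded space of the filtration defined by a norm
is written $\gr V$. A seminorm on an algebra is {\it submultiplicative}
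if $\alpha(ff')\geqslant\alpha(f)+\alpha(f')$, {\it multiplicative} if
equality always holds, and {\it power-multiplicative} if
$\alpha(f^m)=m\alpha(f)$ for $m\geqslant1$.

A norm on a finite-dimensional space is {\it split} if it has an
orthogonal basis $(e_i)$, that is
$\alpha(\sum c_ie_i)=\min(v(c_i)+\alpha(e_i))$. Equivalently, the
dimension of $\gr V$ over the graded field is $\dim V$. In that case,
for any seminorm $\beta$,
$$
(\alpha\otimes\beta)\Big(\sum e_i\otimes w_i\Big)
=\min_i\,(\alpha(e_i)+\beta(w_i)).\leqno(1.1)
$$
A subspace of a split normed space is split and has an orthogonal
complement. Hence induced norms, quotient norms, duals and tensor
products of split norms are split and commute with base change
(\cite{Z}, \S2.1). A normed space is {\it locally split} if its
finite-dimensional subspaces are split.

Over a complete field, every norm on a finite-dimensional space is a
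limit of split norms for $\|\cdot\|$ (\cite{BGR}, 2.6.2). Also
$\|\alpha\otimes\beta-\alpha'\otimes\beta\|\leqslant\|\alpha-\alpha'\|$.
It follows that:
\smallskip

\noi (1.2) {\it Over a complete field, a tensor product of norms is a
norm, and tensor products preserve isometric embeddings.}

\stat{Lemma 1.3.}{Let $V$ be a finite-dimensional $K$-vector space and
let $n$ be a $\Gamma$-invariant norm on $V_F$. Assume that $n$ is split
or that (H2) holds. Then $n|_V$ is split and $n=(n|_V)_F$.}

\prf Let $K_1/K$ be a finite Galois subextension of $K'$. Being tame,
it has an orthogonal basis $(b_i)$, and the dual basis for the trace
form satisfies $v(b_i^*)=-v(b_i)$. If $w=\sum b_iw_i$ with $w_i\in V$,
then $w_i=\sum_\sigma\sigma(b_i^*w)$, the sum being over
${\rm Gal}(K_1/K)$. So $v(b_i)+n(w_i)\geqslant n(w)$. This gives
$n=(n|_V)_{K'}$ on $V_{K'}$, whence
$\gr V_F=\gr V_{K'}=\gr V\otimes_{\gr K}\gr K'$. Thus $n|_V$ is split if
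$n$ is. Over a complete discretely valued field every norm is split.
The equality on $V_F$ follows by continuity.\fin

\sect{2. Universal extensions}

\noi{\bf Definition 2.1.} (cf. \cite{Ber}, 5.2, and \cite{Po}) {\it An
extension $L/F$ is universal if the norm $v\otimes v$ on $L\otimes_FM$
is multiplicative for every extension $M/F$. We then write $L*M$ for
the valued field of fractions of $L\otimes_FM$.}
\smallskip

Let $R$ be an $F$-algebra with a norm which is multiplicative after
every base change. Then the field of fractions of $R$ is universal, as
one sees by clearing denominators and using (1.2). In particular $L*L'$
is universal when $L$ and $L'$ are. So is the field $F(t_r\,;\,r\in\RR)$
with the Gauss valuation for which $v(t_r)=r$. Hence every universal
extension lies in a {\it large} one, by which we mean a universal
extension with value group $\RR$ and infinite residue field.

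\stat{Proposition 2.2.}{Assume (H2). Let $R$ be a commutative
$F$-algebra with a submultiplicative norm $\beta$ such that
$\beta(1)=0$. Assume that $\beta_E$ is power-multiplicative for every
finite separable extension $E/F$. Then there is a contracting
$F$-algebra homomorphism from $R$ to a universal extension of $F$.}

\prf Let $p$ be the characteristic exponent of the residue field. A
finite separable extension $E/F$ is the completion of a finite
extension of $K'$. The latter has no defect, since $K$ is defectless
and tame base change preserves the defect. It has no non-trivial tame
subextension either. So $E$ is split as a normed $F$-space,
$v(E^\times)/v(F^\times)$ is a $p$-group, and the residue extension is
purely inseparable. There is therefore a power $q$ of $p$ such that
$(\gr E)^q\subset\gr F$.

Let $\Sigma$ be the set of submultiplicative seminorms
$\xi\geqslant\beta$ on $R$ such that $\xi(1)=0$ and all the $\xi_E$ are
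power-multiplicative. By (1.1), the operation $\xi\mapsto\xi_E$ commutes
with increasing limits. So $\Sigma$ has a maximal element $\xi$.

We apply the smoothing procedure of \cite{BGR}, 1.3.2. For $h\in R$ with
$\xi(h)<\infty$, form the increasing limit
$$
\xi'(f)=\lim_{k\to\infty}\big(\xi(h^kf)-k\xi(h)\big).
$$
The same formula expresses $\xi'_E$ in terms of $\xi_E$. We have
$\xi'\geqslant\xi$ and $\xi'(1)=0$. Taking the limit along multiples of
$2$, or of $m$, shows that $\xi'$ is submultiplicative and that
$\xi'_E(f^m)=m\xi'_E(f)$. So $\xi'\in\Sigma$ and $\xi'=\xi$. As
$\xi'(hf)=\xi(h)+\xi'(f)$, we conclude that $\xi$ is multiplicative.
Let $L$ be the field of fractions of $R/\xi^{-1}(\infty)$, valued by
$\xi$. We show that $L$ is universal.

Clearing denominators, we see that the norm on $L\otimes_FE$ is
power-multiplicative. So the ring
$\gr(L\otimes_FE)=\gr L\otimes_{\gr F}\gr E$ has no non-zero homogeneous
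nilpotent element. If $z,z'$ are non-zero homogeneous elements, then
$z^q$ and $z'^q$ are non-zero elements of the domain $\gr L$. Hence
$zz'\ne0$, and the norm on $L\otimes_FE$ is multiplicative.

Thus $L\otimes_FF^{\rm sep}$ is a valued field. Its completion $L_1$
contains the completion $C$ of $F^{\rm sep}$, which is algebraically
closed. By continuity $L\otimes_FC\to L_1$ is isometric. Given $M/F$,
choose a complete algebraically closed extension $M_1$ of $M$ and embed
$C$ in it. By (1.2) the maps
$$
L\otimes_FM\longrightarrow(L\otimes_FC)\otimes_CM_1\longrightarrow
L_1\otimes_CM_1
$$
are isometric. The tensor product of two extensions of an algebraically
closed valued field has a multiplicative seminorm (\cite{Po},
\cite{BY}). The result follows.\fin

\sect{3. The building over a universal extension}

We collect what we need from Bruhat--Tits theory. All buildings are
enlarged. The group $G$ is quasi-split over $K'$. Its building $B(K')$
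is the union of the buildings over the finite subextensions of $K'/K$,
and
$$
B(K)=B(K')^\Gamma.\leqno(3.1)
$$
See \cite{BT2}, 5.1.25, for unramified extensions, and \cite{Ro}, 5.1.1,
or \cite{Pr} for tame ones. Under (H2), the buildings over the finite
subextensions are complete ${\rm CAT}(0)$ spaces.

We fix a point $x\in B(K)$. Under (H1) it is a hyperspecial point
attached to $\GG$, and under (H2) it is arbitrary. Let $S$ be a maximal
$K'$-split torus whose apartment $\Ap$ contains $x$. Let $T$ and $N$ be
its centralizer and normalizer, and let $TU$, $TU^-$ be opposite Borel
subgroups over $K'$. A Chevalley--Steinberg system identifies $\Ap$ with
$X_*(S)\otimes\RR$. Let $E/F$ be the splitting field of $T$.

Let $L/F$ be universal. Then $E\otimes_FL$ is a valued field, split as
a normed $L$-space. So it has no defect over $L$, and its valuation is
the only one extending that of $L$. The torus $S$ therefore remains
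maximal split over $L$, and \cite{BT2}, 4.2, provides a valued root
datum in $G(L)$. We write $B(L)$ for its building, whose standard
apartment is again $\Ap$. A subscript $a$ denotes the stabilizer of a
point $a$. The following facts are in \cite{BT1}, 6.4.9, 7.1.8, 7.3.1
and \S7.4.
\smallskip

\noi (3.2) An element $t\in T(L)$ translates $\Ap$ by the vector
$\lambda$ such that $\chi(\lambda)=-v(\chi(t))$ for all $F$-rational
characters $\chi$ of $T$. We have $B(L)=G(L)_x\Ap=U(L)\Ap$, and any two
points lie in a translate of $\Ap$.
\smallskip

\noi (3.3) For $a\in\Ap$, we have $G(L)_a=U(L)_a\,U^-(L)_a\,N(L)_a$. The
group $U(L)_a$ is the product, in any order, of the groups
$$
U_b(L)_a=\{u\in U_b(L)\ ;\ \varphi_b(u)\geqslant-b(a)\},
$$
where $b$ runs over the non-divisible positive roots and $(\varphi_b)$
is the valuation of the root datum. The same holds for $U^-$.
\smallskip

The $\varphi_b$ are as follows, for suitable subextensions $E_b$ of
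$E/F$. If $2b$ is not a root, then $U_b(L)=E_b\otimes_FL$ and
$\varphi_b=v$. If $2b$ is a root, then $E_b$ has an involution and
$$
U_b(L)=\{(s,t)\in(E_b\otimes_FL)^2\ ;\ t+\bar t=s\bar s\},\qquad
\varphi_b(s,t)=\tfrac12v(t).
$$
The subgroup $U_{2b}$ is given by $s=0$.

By (3.2), $G(L)$ is transitive on $B(L)$ when $L$ is large. An embedding
$L\to L'$ of universal extensions induces an equivariant embedding
$B(L)\to B(L')$ which is the identity on $\Ap$. Since $U(K')$ is dense in
$U(F)$ and $U(F)_a$ is open, we have $B(F)=B(K')$. Under (H1) we have
$G(L)_x=\GG(\ofr_L)$.

Fix a faithful representation $V_0$ of $G$. The quadratic form
$|\lambda|^2=\sum_\chi\dim(V_{0,\chi})\,\chi(\lambda)^2$, where $\chi$
runs over the weights of $S$, defines a metric $d$ on all these
buildings. The embeddings above and the action of $\Gamma$ are
isometric.

\stat{Lemma 3.4.}{There are $F$-subgroups
$U=U_1\supset\dots\supset U_{m+1}=1$, positive roots $b_i$, split normed
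$F$-spaces $(W_i,\omega_i)$, and homomorphisms $z_i:U_i\to W_i$ with
kernel $U_{i+1}$ which are surjective on $F$-points, such that
$$
z_i\big(U_i(L)_a\big)=\{z\in W_i\otimes L\ ;\
\omega_{i,L}(z)\geqslant-b_i(a)\}
$$
for all universal $L/F$ and all $a\in\Ap$.}

\prf List all the positive roots $b_1,\dots,b_m$ by non-decreasing
height, and let $U_i$ be generated by the $U_{b_j}$ with $j\geqslant i$.
Then $U_i/U_{i+1}=U_{b_i}/U_{2b_i}$, where $U_{2b}=1$ if $2b$ is not a
root. By (3.3) it suffices to consider a single root group. If $b_i$ is
neither divisible nor multipliable, take $(E_{b_i},v)$. If $b_i=2b$, take
the elements of trace zero in $E_b$, with the norm $v$.

Suppose that $b_i=b$ is multipliable, and put
$c=\max\{v(\tau)\,;\,\tau\in E_b,\ \tau+\bar\tau=1\}$. This is the value
at $1$ of the quotient norm defined by the trace map. As $E_b$ is split
over $F$, the maximum is attained, and it is unchanged if $E_b$ is
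replaced by $E_b\otimes L$. For given $s\neq0$, the largest value of
$\varphi_b(s,t)$ is therefore $v(s)+c/2$. We take $z_i(s,t)=s$,
$W_i=E_b$ and $\omega_i=v+c/2$.\fin

\sect{4. A descent result}

For $L/F$ universal, there are two embeddings of $L$ in $L*L$. We denote
their effect by a prime and a double prime.

\stat{Lemma 4.1.}{Let $(W,\omega)$ be a split normed $F$-space, let
$z\in W\otimes L$ and let $\varepsilon>0$. There is $c\in W$ such that
$\omega_L(z-c)\geqslant\omega_{L*L}(z'-z'')-\varepsilon$. If $L$ is locally
split over $F$, this also holds for $\varepsilon=0$.}

\prf Let $Y\subset L$ be a finite-dimensional $F$-subspace with $1\in Y$
and $z\in W\otimes Y$. Choose a split norm on $Y$ within $\varepsilon/2$
of $v$, and project orthogonally on $F\cdot1$. We get a linear form
$\ell$ on $Y$ with $\ell(1)=1$ and $v\circ\ell\geqslant v-\varepsilon$. Put
$c=({\rm id}\otimes\ell)(z)$. The map ${\rm id}\otimes{\rm id}\otimes\ell$
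on $W\otimes L\otimes Y$ sends $z'-z''$ to $z-c$, and we conclude by
(1.2).\fin

\stat{Proposition 4.2.}{Let $L/F$ be universal and let $y\in B(L)$
satisfy $y'=y''$ in $B(L*L)$. Then $y$ lies in the closure of $B(F)$. If
$L$ is locally split over $F$, then $y\in B(F)$.}

\prf Write $y=ua$ with $u\in U(L)$ and $a\in\Ap$. By hypothesis
$(u')^{-1}u''\in U(L*L)_a$. Choose $\rho\in X_*(S)\otimes\RR$ such that
$b(\rho)\geqslant1$ for all positive roots $b$. Let $\varepsilon>0$, or
$\varepsilon=0$ in the locally split case, and put
$a_i=a+(i-1)\varepsilon\rho$. By (3.3), the stabilizer of $a_i$ in $U(L)$,
or in $U(L*L)$, grows with $i$. We construct $u_i\in U_i(L)$ such that
$$
u\in U(F)\,u_i\,U(L)_{a_i},\leqno(4.3)
$$
starting with $u_1=u$.

Assume (4.3) for some $i\leqslant m$. The two embeddings agree on $U(F)$,
so $(u_i')^{-1}u_i''$ fixes $a_i$. Put $z=z_i(u_i)$. By Lemma 3.4 over
$L*L$, the norm of $z'-z''$ is at least $-b_i(a_i)$. Lemma 4.1 gives
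$c\in W_i$ with
$$
\omega_{i,L}(z-c)\geqslant-b_i(a_i)-\varepsilon\geqslant-b_i(a_{i+1}).
$$
By Lemma 3.4, we can lift $c$ to $\gamma\in U_i(F)$, and $z-c$ to
$k\in U_i(L)_{a_{i+1}}$. Then $u_{i+1}=\gamma^{-1}u_ik^{-1}$ lies in
$U_{i+1}(L)$ and satisfies (4.3).

For $i=m+1$, we find that $ua_{m+1}\in U(F)a_{m+1}\subset B(F)$. This point
is at distance $m\varepsilon|\rho|$ from $y$.\fin

\sect{5. Normed representations}

A {\it normed representation} is a pair $(V,\alpha)$ formed of a
finite-dimensional representation of $G$ over $K$ and a split norm.
Morphisms are contracting $G$-equivariant maps. A {\it subobject} is a
subrepresentation with the induced norm. We often write $V$ for
$(V,\alpha)$, and $V^{\rm triv}$ for the same normed space with the
trivial action.

\stat{Definition 5.1.}{Under (H1), $\CC$ is the category of the pairs
$(\Lambda\otimes K,\alpha)$, where $\Lambda$ is a representation of $\GG$
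on a finite free $\ofr_K$-module, and $\alpha(w)$ is the least valuation of
the coordinates of $w$ in a basis of $\Lambda$.

Under (H2), $\CC$ is the category of the normed representations
$(V,\alpha)$ such that $G(L)_x$ fixes $\alpha_L$ for every universal
extension $L/F$.}

The invariance property which defines $\CC$ under (H2) also holds under
(H1). In both cases $\CC$ is stable under tensor products, duals,
subobjects and $V\mapsto V^{\rm triv}$.

Let $G$ act on $A=K[G]$ by right translations. For any representation
$V$, the map sending $w$ to the function $g\mapsto gw$ is an equivariant
injection $V\to V^{\rm triv}\otimes A$, called the coaction.

\stat{Proposition 5.2.}{There is a locally split submultiplicative norm
$\nu$ on $A$, with $\nu(1)=0$, such that:

\noi i) every finite-dimensional subrepresentation of $(A,\nu)$ lies in
$\CC$;

\noi ii) the coaction of every object of $\CC$ is contracting;

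\noi iii) for every extension $M/F$, the norm $\nu_M$ is
power-multiplicative, and under (H1) it is multiplicative.}

\prf Assume (H1). As $\GG$ is smooth and affine with geometrically
integral fibres, the $\ofr_K$-module $\ofr_K[\GG]$ is projective
(\cite{RG}, I.3.3.1), hence free. Let $\nu(f)$ be the least valuation of
the coordinates of $f$ in a basis. A finite-dimensional subrepresentation
of $A$ meets $\ofr_K[\GG]$ in a finite free submodule, which is
$\GG$-stable by flatness. This gives i), and ii) is clear. Finally $\nu_M$
is multiplicative because the special fibre of $\GG_{\ofr_M}$ is integral.

Assume (H2). For $f\in A_F$ put
$$
n(f)=\inf\{v(f(g))\ ;\ L/F\ \hbox{universal},\ g\in G(L)_x\}.
$$
We first check that $n(f)>-\infty$. By (3.3), the coordinates of the
elements of $U(L)_x$ and $U^-(L)_x$ are bounded independently of $L$. An
element of $N(L)_x$ has the form $t\dot w$, where $\dot w$ belongs to a
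fixed finite subset of $N(F)$ and $t\in T(L)$ translates $\dot wx$ to $x$.
This prescribes $v(\chi(t))$ for the $F$-rational characters $\chi$ of
$T$. It then does so for all characters, since the valuation of
$E\otimes L$ is invariant under ${\rm Gal}(E/F)$. So $t$ is bounded
independently of $L$ as well. Since $G(F)_x$ is open, hence Zariski
dense, $n$ is a norm.

We claim that, for every extension $M/F$ and every $f\in A_M$,
$$
n_M(f)=\inf\{v(f(g))\ ;\ L/F\ \hbox{universal},\ g\in G(L)_x\},
\leqno(5.3)
$$
where $f(g)$ is computed in $L*M$. The inequality $\leqslant$ holds because
evaluation at $g$ is contracting. For the converse, let $W\subset A_F$ be
a subspace with basis $f_1,\dots,f_r$ such that $f\in W_M$. Consider
$$
\delta=\inf\{v(\det(f_i(g_j)))\ ;\ L/F\ \hbox{universal},\
g_1,\dots,g_r\in G(L)_x\}.
$$
By boundedness and Zariski density, $\delta$ is a real number. Choose $L$
and $g_1,\dots,g_r$ which realize it to within $\varepsilon$. Let $L'/F$ be
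universal and $g\in G(L')_x$. Cramer's rule in the universal extension
$L*L'$ gives elements $c_j$ with $v(c_j)\geqslant-\varepsilon$ such that
$f_i(g)=\sum_jc_jf_i(g_j)$ for all $i$. So the norm $n'$ induced on $W$ by
evaluation at the $g_j$, which embeds $W$ in $L^r$, satisfies
$n\geqslant n'-\varepsilon$. By (1.2) we get
$n_M(f)\geqslant\min_jv(f(g_j))-\varepsilon$. This proves (5.3).

By (5.3), $n_M$ is submultiplicative and power-multiplicative. Suppose
that $M$ is universal and let $h\in G(M)_x$. For $g\in G(L)_x$, the element
$gh$ lies in $G(L*M)_x$, and $L*M$ is universal. So evaluation at $gh$ is
contracting on $A_F$, and its $M$-linear extension is contracting on
$A_M$. By (5.3) this means that $n_M(hf)\geqslant n_M(f)$. Using $h^{-1}$ as
well, we see that $h$ fixes $n_M$.

Composing the structure map $F\to L$ with an element of $\Gamma$ preserves
universality. It also preserves the subgroup $G(L)_x$ of $G(L)$, because
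$\Gamma$ fixes $x$. So $n$ is $\Gamma$-invariant. By Lemma 1.3, $\nu=n|_A$
is locally split and $\nu_F=n$. We have proved i) and iii).

For ii), let $(e_i)$ be an orthogonal basis of $(V,\alpha)\in\CC$, let
$w\in V$, and write $gw=\sum f_i(g)e_i$. Then
$\alpha(e_i)+v(f_i(g))\geqslant\alpha(w)$ for all $g\in G(L)_x$. Hence
$\alpha(e_i)+\nu(f_i)\geqslant\alpha(w)$.\fin

\stat{Corollary 5.4.}{Every finite-dimensional representation of $G$
underlies an object of $\CC$.}

\prf The coaction embeds it in a finite direct sum of copies of $A$.\fin

From now on we regard the faithful representation $V_0$ as an object of
$\CC$.

\sect{6. The norm attached to a point}

\noi{\bf Definition 6.1.} {\it A norm on $\CC$ is a family $\beta$ of
split norms $\beta_V$ on the vector spaces of the objects $V$ of $\CC$,
such that:

\noi (N1) every morphism of $\CC$ is contracting for $\beta$;

\noi (N2) $\beta_{V\otimes W}=\beta_V\otimes\beta_W$, and $\beta=v$ on the
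unit object $(K,v)$;

\noi (N3) if $W$ is a subobject of $V$, then $\beta_W$ is the restriction
of $\beta_V$.}

\stat{Lemma 6.2.}{Let $\beta$ be a norm on $\CC$ and let
$(V,\alpha)\in\CC$. Then $\beta_{V^*}=(\beta_V)^*$ and
$\beta_{V^{\rm triv}}=\alpha$.}

\prf The evaluation map $V^*\otimes V\to K$ is a morphism, so
$\beta_{V^*}\leqslant(\beta_V)^*$. Let $(e_i)$ be orthogonal for $\beta_V$.
The map $1\mapsto\sum e_i\otimes e_i^*$ is a morphism, so
$\beta_{V^*}(e_i^*)\geqslant-\beta_V(e_i)$ by (1.1). This gives the opposite
inequality.

Let $K(r)$ be the trivial line in which $1$ has norm $r$. Here
$r\in v(K^\times)$ under (H1) and $r\in\RR$ under (H2). The function
$r\mapsto\beta_{K(r)}(1)$ is additive by (N2) and non-decreasing by (N1).
It is the identity on $v(K^\times)$, since multiplication by $c$ is an
isomorphism $K(v(c))\to K(0)$. So it is the identity. Now $V^{\rm triv}$ is
an orthogonal sum of lines $K(r)$, and we apply (N1) to the inclusions
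and projections.\fin

By duality, $\beta$ is also compatible with quotients. So under (H1) we
recover the exact tensor norms of \cite{C1} and \cite{Z}.

Let $(V,\alpha)\in\CC$ and let $V_F=\bigoplus V_\chi$ be its decomposition
into weight spaces for $S$. Over a large extension $L$, distinct
characters of $S$ are linearly independent as functions on its points in
the residue field. So the projectors on the $V_\chi$ are
$\ofr_L$-linear combinations of elements of $S(\ofr_L)$, and these
elements fix $\alpha_L$. Hence the $V_\chi$ are orthogonal for $\alpha_F$.
For $\lambda\in X_*(S)\otimes\RR$, define a split norm by
$$
(\alpha_F+\lambda)\Big(\sum w_\chi\Big)
=\min_\chi\,(\alpha_F(w_\chi)+\chi(\lambda)).
$$
Let $L/F$ be universal and $y\in B(L)$. Write $y=g(x+\lambda)$ with
$g\in G(L)_x$, and define a split norm on $V_L$ by
$$
\alpha_y=g\,(\alpha_F+\lambda)_L.\leqno(6.3)
$$

\stat{Proposition 6.4.}{i) The norm $\alpha_y$ depends only on $y$. It is
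compatible with embeddings of universal extensions, and
$\alpha_{hy}=h\alpha_y$ for $h\in G(L)$.

\noi ii) On $V_0$, for $y_1,y_2\in B(L)$, we have
$$
\|\alpha_{y_1}-\alpha_{y_2}\|\leqslant d(y_1,y_2)\leqslant
(\dim V_0)^{1/2}\,\|\alpha_{y_1}-\alpha_{y_2}\|.
$$

\noi iii) For $y\in B(F)$ and $\sigma\in\Gamma$, we have
$\alpha_{\sigma y}=\sigma\alpha_y$. If $y\in B(K)$, the $\alpha_y$ come by base
change from a norm on $\CC$, which we also denote by $\alpha_y$.}

\prf Embed $L$ in a large extension $L'$, and let $s\in S(L')$ translate
$\Ap$ by $\lambda$. Then $y=gsx$, and the base change of (6.3) is
$gs\alpha_{L'}$. Since $G(L')_x$ fixes $\alpha_{L'}$, we obtain
$$
(\alpha_y)_{L'}=h\alpha_{L'}\quad\hbox{for every }h\in G(L')
\hbox{ such that }y=hx.\leqno(6.5)
$$
This proves i). For ii), none of the terms changes when we extend $L$ or
translate by an element of the group. So we may take $y_1=x$ and
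$y_2=x+\lambda$. Then $\|\alpha_{y_1}-\alpha_{y_2}\|=\max_\chi|\chi(\lambda)|$,
and the inequalities follow from the definition of $d$.

As $\Gamma$ fixes $x$ and $\alpha_F$, the first assertion of iii) follows
from (6.5) by transport of structure. For $y\in B(K)$, Lemma 1.3 then
shows that $\alpha_y$ descends to a split norm on $V$. Conditions
(N1)--(N3) may be checked over $L'$, where they are clear from (6.5).\fin

Under (H1), formula (6.3) shows that $y\mapsto\alpha_y$ is the map
constructed by Cornut. Under (H2), formula (6.5) shows that
$(V,\alpha)\mapsto(V,\alpha_y)$ is an isomorphism from $\CC$ to the category
defined with the base point $y$. In this sense $\CC$ does not depend on
$x$.

\sect{7. The point attached to a norm}

We fix a norm $\beta$ on $\CC$. By (N3), its values on the
finite-dimensional subrepresentations of $(A,\nu)$ define a locally split
norm $\beta_A$ on $A$, with $\beta_A(1)=0$. For two such subrepresentations
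$W$ and $W'$, the product map $W\otimes W'\to WW'$ is a morphism of $\CC$.
So $\beta_A$ is submultiplicative.

\stat{Lemma 7.1.}{Let $M/F$ be an extension and let $g\in G(M)$ satisfy
$v(f(g))\geqslant\beta_A(f)$ for all $f\in A$. Then
$(\beta_V)_M=g^{-1}\alpha_M$ for every $(V,\alpha)\in\CC$.}

\prf Let $(e_i)$ be orthogonal for $\alpha$, and let $\sum e_i\otimes f_i$
be the image of $w\in V$ under the coaction. By Proposition 5.2, the
coaction is a morphism $V\to V^{\rm triv}\otimes W$ for some
finite-dimensional $W\subset A$. Lemma 6.2 then gives
$\alpha(e_i)+\beta_A(f_i)\geqslant\beta_V(w)$. Hence
$\alpha_M(gw)\geqslant\beta_V(w)$ for all $w\in V$, and so
$g^{-1}\alpha_M\geqslant(\beta_V)_M$. The same inequality holds for $V^*$.
Duality reverses inequalities, so Lemma 6.2 yields equality.\fin

\stat{Proposition 7.2.}{There are a universal extension $L/F$ and a point
$y\in B(L)$ such that $(\beta_V)_L=\alpha_y$ for all $V\in\CC$. Under (H1)
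we may take $L$ locally split over $F$.}

\prf The completion of $A_F$ for $(\beta_A)_F$ is a non-zero commutative
Banach algebra, so its spectrum is not empty (\cite{Ber}, 1.2.1). This
gives a pair $(M,g)$ as in Lemma 7.1, where we may take $M$ algebraically
closed. Apply the lemma to the subrepresentations of $A$. We find that,
for every extension $M'/M$, the norm $(\beta_A)_{M'}$ is the image of
$\nu_{M'}$ under an automorphism of the algebra $A_{M'}$.

Assume (H1). Every extension of $F$ embeds in some $M'$. By Proposition
5.2 iii), $(\beta_A)_F$ is therefore multiplicative after every base
change. So the field of fractions $L$ of $(A_F,(\beta_A)_F)$ is universal.
It is locally split, since its finite-dimensional subspaces have the form
$f^{-1}W$ with $f\in A_F$ and $W\subset A_F$.

Assume (H2). Every finite separable extension of $F$ embeds in $M$. By
Proposition 5.2 iii), the hypothesis of Proposition 2.2 holds for
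$(A_F,(\beta_A)_F)$.

In both cases we have a contracting homomorphism from $A_F$ to a
universal extension $L$. It is a point $h\in G(L)$ to which Lemma 7.1
applies, and we take $y=h^{-1}x$.\fin

\stat{Theorem 7.3.}{Under (H1) or (H2), the map $y\mapsto\alpha_y$ is a
$G(K)$-equivariant bijection from $B(K)$ onto the set of norms on $\CC$.}

\prf Equivariance and injectivity follow from Proposition 6.4. Let
$\beta$ be a norm on $\CC$, and take $L$ and $y$ as in Proposition 7.2. It
is enough to prove that $y\in B(K)$. We evaluate all norms on $V_0$. Since
$\beta$ is defined over $K$, both $\alpha_{y'}$ and $\alpha_{y''}$ are equal to
$\beta_{L*L}$. So $y'=y''$ by Proposition 6.4 ii), and Proposition 4.2
applies.

Under (H1) we get $y\in B(F)=B(K')$. For $\sigma\in\Gamma$ we have
$\alpha_{\sigma y}=\sigma\beta_F=\beta_F=\alpha_y$. So $\sigma y=y$, and
$y\in B(K)$ by (3.1).

Under (H2) we get a sequence $(y_k)$ in $B(K')$ which converges to $y$.
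For $\sigma\in\Gamma$,
$$
\|\alpha_{\sigma y_k}-\beta_F\|=\|\alpha_{y_k}-\beta_F\|\leqslant d(y_k,y).
$$
Hence $d(\sigma y_k,y)\leqslant(\dim V_0)^{1/2}d(y_k,y)$, and the diameter of
$\Gamma y_k$ tends to $0$. This orbit is finite and lies in the building
over a finite Galois subextension of $K'/K$. Its circumcentre $c_k$ is
fixed by $\Gamma$, so it lies in $B(K)$ by (3.1). The distance from $c_k$
to $y_k$ is at most the diameter of the orbit. Thus $c_k$ converges to
$y$. As $B(K)$ is complete, $y\in B(K)$.\fin

\stat{Corollary 7.4.}{Let $\beta_1$, $\beta_2$ be norms on $\CC$. There are
a maximal $K$-split torus $S_0$ of $G$ and $\lambda\in X_*(S_0)\otimes\RR$
with the following property. In every object of $\CC$, the weight spaces
of $S_0$ are orthogonal for both norms, and $\beta_2=\beta_1+\chi(\lambda)$
on the space of weight $\chi$.}

\prf The corresponding points lie in the apartment of some $S_0$. This
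apartment is contained in $g\Ap$ for some $g\in G(K')$ with
$S_0\subset gSg^{-1}$. We conclude by (6.3) and equivariance.\fin

The same argument applies to any apartment of $B(K)$. So we have proved
properties a), b) and c) of the introduction.

\sect{8. The case of induced tori, two examples and a question}

We assume (H2). Recall that a torus is {\it induced} if it is a product
of restrictions of scalars of ${\mathbb G}_m$ along finite separable
extensions. The torus $T_F$ is induced if $G$ is simply connected or
adjoint (\cite{BT2}, 4.4.16), and also if $G$ splits over a tame
extension.

\stat{Proposition 8.1.}{Assume that $T_F$ is induced. A normed
representation $(V,\alpha)$ lies in $\CC$ if and only if $G(K_1)_x$ fixes
$\alpha_{K_1}$ for every finite tame extension $K_1/K$.}

\prf The condition is necessary because $F/F$ is universal. Assume that
it holds. It suffices to show that $G(L)_x$ fixes $\alpha_L$ when $L$ is
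large. Then each $\varphi_b$ takes all real values, so each reflection of
the Weyl group has a representative in the group generated by
$U_{\pm b}(L)_x$. By (3.3), $G(L)_x$ is generated by the $U_b(L)_x$ and
$T(L)_x$. One of these groups fixes $\alpha_L$ exactly when the matrix
coefficients, in an orthogonal basis, satisfy certain lower bounds for
$v$ on it. These bounds hold on its $K'$-points, and by density on its
$F$-points. We must extend them to its $L$-points.

Let $(W,\omega)$ be a split normed $F$-space and let $P$ be a polynomial on
$W$. As $F$ has a dense value group and an infinite residue field, the
infimum of $v\circ P$ on the ball $\omega\geqslant0$ of $W$ is the Gauss norm
of $P$. The Gauss norm also bounds $v\circ P$ from below on the ball of
$W_L$.

Now $U_b(L)_x$ is the image of such a ball under a polynomial map defined
over $F$, and so is $U_b(F)_x$. This is clear if $2b$ is not a root.
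Otherwise, let $\tau$ realize the maximum $c$ in the proof of Lemma 3.4,
and use the map $(s,t)\mapsto(s,\tau s\bar s+t)$ with $t+\bar t=0$. The
maximality of $\tau$ gives $v(\tau s\bar s+t)=\min(c+2v(s),v(t))$, as
required.

For a factor ${\rm Res}_{E_1/F}{\mathbb G}_m$ of $T_F$, the stabilizer of $x$
is the set of $z\in E_1\otimes L$ with $v(z)=0$. A regular function is a
polynomial $P$ divided by a power of the field norm, and this denominator
has valuation $0$ on the stabilizer. Choose an orthogonal basis of $E_1$
containing $1$. The Gauss norm of $P$ is approached at points of the ball
whose coordinate on $1$ is a unit, and these satisfy $v(z)=0$. So the same
argument applies.\fin

Here are the examples announced in the introduction. Let $D/K$ be a
totally ramified separable extension of degree $e\geqslant2$, with
uniformizer $\varpi$, and normalize $v$ by $v(K^\times)={\mathbb Z}$.

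Take $G={\rm Res}_{D/K}{\rm SL}_2$ and $V=De_1\oplus De_2$, and let $x$ be the
vertex of the lattice $\ofr_D^2$. The norm
$\alpha(z_1e_1+z_2e_2)=\min(v(z_1),v(z_2))$ makes $V$ an object of $\CC$.
The parahoric model at $x$ would instead provide the norm
$\lfloor\alpha\rfloor$ of the $\ofr_K$-lattice $\ofr_D^2$. Let $\lambda$ take
the values $r$ and $-r$ on the weights of $e_1$ and $e_2$, with
$0<2r\leqslant1/e$. The transvection $u:e_1\mapsto e_1+\varpi e_2$ fixes
$x+\lambda$. But $\lfloor\alpha\rfloor+\lambda$ takes the value $r$ at $e_1$ and
the value $-r$ at $ue_1$. So the rule
$x+\lambda\mapsto\lfloor\alpha\rfloor+\lambda$ has no equivariant extension to
the building.

Now assume that $D/K$ is wildly ramified, and take
$G={\rm Res}_{D/K}{\mathbb G}_m$ and $V=D$. Let $M$ be an algebraic closure of
$K$. Suppose that $V$ has a norm $\alpha$ such that $\alpha_M$ is fixed by the
maximal bounded subgroup $(\ofr_M^\times)^e$ of $G(M)$. Then the
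idempotents of $D\otimes M$ act as contracting maps. The operator norm on
$D$ is submultiplicative, so it is at most $v$, and it commutes with base
change. Hence $v\otimes v\geqslant0$ on these idempotents. One of them is
$\sum b_i\otimes b_i^*$, where $(b_i)$ is an orthogonal basis of $D$ and
$(b_i^*)$ is its dual for the trace form. Its norm
$\min(v(b_i)+v(b_i^*))$ is negative because $D/K$ is wild, a contradiction.
So Corollary 5.4 would be false if arbitrary extensions were allowed in
Definition 5.1.
\medskip

We end with a question. Suppose that $K$ is Henselian with a dense
valuation, and that $G$ is quasi-split and splits over a wildly ramified
extension without defect. This case is covered by neither (H1) nor (H2).
Does Theorem 7.3 still hold, with $\CC$ defined by universal extensions?

\sect{References}

\begin{itemize}

\bibitem[Ber]{Ber} V.G. Berkovich, {\it Spectral theory and analytic
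geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer.
Math. Soc., 1990.

\bibitem[BGR]{BGR} S. Bosch, U. G\"untzer and R. Remmert, {\it
Non-Archimedean analysis}, Grundlehren 261, Springer, 1984.

\bibitem[BT1]{BT1} F. Bruhat and J. Tits, {\it Groupes r\'eductifs sur un
corps local I}, Publ. Math. IH\'ES 41, 1972, pp.~5--251.

\bibitem[BT2]{BT2} F. Bruhat and J. Tits, {\it Groupes r\'eductifs sur un
corps local II}, Publ. Math. IH\'ES 60, 1984, pp.~5--184.

\bibitem[BT3]{BT3} F. Bruhat and J. Tits, {\it Sch\'emas en groupes et
immeubles des groupes classiques sur un corps local I, II}, Bull. Soc.
Math. France 112, 1984, pp.~259--301, and 115, 1987, pp.~141--195.

\bibitem[BY]{BY} I. Ben Yaacov, {\it Tensor products of valued fields},
Bull. London Math. Soc. 47, 2015, pp.~42--46.

\bibitem[C1]{C1} C. Cornut, {\it Filtrations and buildings}, Mem. Amer.
Math. Soc. 266, 2020; arXiv:1411.5567.

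\bibitem[C2]{C2} C. Cornut, {\it On Harder--Narasimhan filtrations and
their compatibility with tensor products}, Confluentes Math. 10, 2018;
arXiv:1703.08047.

\bibitem[E]{E} B. Edixhoven, {\it N\'eron models and tame ramification},
Compositio Math. 81, 1992, pp.~291--306.

\bibitem[GI]{GI} O. Goldman and N. Iwahori, {\it The space of $p$-adic
norms}, Acta Math. 109, 1963, pp.~137--177.

\bibitem[GY]{GY} W.T. Gan and J.-K. Yu, {\it Sch\'emas en groupes et
immeubles des groupes exceptionnels sur un corps local I, II}, Bull. Soc.
Math. France 131, 2003, and 133, 2005.

\bibitem[Po]{Po} J. Poineau, {\it Les espaces de Berkovich sont
ang\'eliques}, Bull. Soc. Math. France 141, 2013, pp.~267--297.

\bibitem[Pr]{Pr} G. Prasad, {\it Finite group actions on reductive groups
and buildings and tamely-ramified descent in Bruhat--Tits theory}, Amer.
J. Math. 142, 2020, pp.~1239--1267.

\bibitem[RG]{RG} M. Raynaud and L. Gruson, {\it Crit\`eres de platitude et
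de projectivit\'e}, Invent. Math. 13, 1971, pp.~1--89.

\bibitem[Ro]{Ro} G. Rousseau, {\it Immeubles des groupes r\'eductifs sur
les corps locaux}, Th\`ese, Orsay, 1977.

\bibitem[RTW]{RTW} B. R\'emy, A. Thuillier and A. Werner, {\it
Bruhat--Tits theory from Berkovich's point of view I}, Ann. Sci. \'Ec.
Norm. Sup\'er. 43, 2010, pp.~461--554.

\bibitem[W]{W} K. Wilson, {\it A Tannakian description for parahoric
Bruhat--Tits group schemes}, Ph.D. thesis, University of Maryland, 2010.

\bibitem[Z]{Z} P. Ziegler, {\it Normed fiber functors}, arXiv:2203.17073.

\end{itemize}

\end{document}
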